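\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{conj}[rema]{Conjecture}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{rmk}[rema]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof:}\hspace{2mm}}
\newcommand{\epfv}{\hspace{1em}$\Box$\vspace{1em}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\rad}{\mathfrak r}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Mathieu Subspaces in Dimension One]
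{Mathieu Subspaces and Images of Differential Operators in Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first determine the finitely generated algebras to which van den Essen and Zhao's characterization of the Mathieu subspaces of $k[t]$ extends. We then prove a theorem on radicals of images of ordinary differential operators of any order. It implies the Strong Image Conjecture for all classical univariate orthogonal polynomials. The Integral Conjecture, in contrast, is false already in dimension one. We also decide the Mathieu property for all operators $\p_t+R(t)$ with $R$ rational and $R(\infty)\ne0$. Finally, we prove the one-dimensional Image Conjecture over every commutative $\Q$-algebra.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

Mathieu subspaces were introduced by W. Zhao \cite{Z2} as a common language for several conjectures that grew out of {\it the Jacobian Conjecture}. Among them are {\it the Mathieu Conjecture} \cite{M}, {\it the Image Conjecture} \cite{Z1} and {\it the Integral Conjecture} \cite{Z2}. In higher dimensions these are now known to fail. After L. Alp\"oge announced a counterexample to the Jacobian Conjecture in July 2026, C. Long disproved the Mathieu Conjecture for all nonabelian compact connected Lie groups \cite{L2}, and the Integral Conjecture for the Gaussian measure in three variables \cite{L1}. For two Gaussian variables the latter was proved by M. Wilson \cite{W}.

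Dimension one was studied by A. van den Essen and Zhao in \cite{EZ}. They showed that a subspace of $k[t]$ is a Mathieu subspace exactly when it has the same radical as the largest ideal it contains (see also \cite{EN,E}). They then considered three conjectures.

The first is the Integral Conjecture for positive measures on the line, which is still listed as a conjecture in \cite{E}. The second is the Image Conjecture for the classical orthogonal polynomials. It was proved in \cite{EZ} for the Hermite weight and for Laguerre weights with rational parameter. For Jacobi weights it follows from \cite{P} when $\al,\beta\in\N$, and from \cite{FPYZ} when $\al=\beta\in-\frac12+\frac12\N$. The third is the Image Conjecture for $c\p_t-a(t)$ over a $\Q$-algebra $A$. For $c=1$ and $a\in A$ it was proved when $a$ is a non-zero-divisor generating a radical ideal \cite{EWZ}, and when $A$ is a UFD \cite{EZ}. The paper \cite{EZ} also covers $A=\C$ with $a(t)$ a monomial, and the case in which the image contains $1$. We know of no later result that settles any of the three. We prove the second and the third in full, and disprove the first.

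The paper is organized as follows. In section \ref{S2} we show that the characterization of \cite{EZ} holds for a finitely generated algebra if and only if the algebra has dimension at most one and each of its curves has a single place at infinity (Theorem \ref{T2.1}).

Section \ref{S3} contains our main tool, Theorem \ref{T3.1}. Suppose that $V\subseteq k[t]$ contains the image of a differential operator, and that the non-constant polynomial $f$ does not vanish at certain finitely many points attached to the operator. If $f^mg\in V$ for all large $m$, then $g\in V$. The closest earlier result is due to F. Pakovich \cite[Theorem 3.4 and Corollary 3.5]{P}, who proved such a statement for integrals of rational functions by analytic continuation of Cauchy integrals. Our proof is algebraic and applies to operators of any order.

In section \ref{S4} we deduce the Strong Image Conjecture for all classical orthogonal polynomials (Theorem \ref{T4.1}) and give an explicit counterexample to the Integral Conjecture (Theorem \ref{T4.5}). In section \ref{S5} we extend \cite[Theorem 6.2]{EZ}, which concerns $\p_t+\al t^{-1}-t^d$ with $\al\in\Q$, to a necessary and sufficient condition for all operators $\p_t+R(t)$ with $R(\infty)\neq0$ (Theorem \ref{T5.1}). In section \ref{S6} we prove the one-dimensional Image Conjecture (Theorem \ref{T6.1}).

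\section{\bf A Characterization of Mathieu Subspaces of One-Dimensional Algebras}\label{S2}

All rings are commutative and unital, and $\N=\{0,1,2,\dots\}$. Let $V$ be a submodule of an algebra $A$ over some base ring. Its {\it radical} $\rad(V)$ is the set of $a\in A$ with $a^m\in V$ for $m\gg0$. One calls $V$ a {\it Mathieu subspace} if, for all $a\in\rad(V)$ and $b\in A$, we have $a^mb\in V$ for $m\gg0$. We write $I_V$ for the largest ideal contained in $V$. Two facts are immediate. If $\rad(V)=\rad(I_V)$, then $V$ is a Mathieu subspace. A Mathieu subspace containing $1$ equals $A$.

Let $k$ be a field and $B$ a finitely generated one-dimensional $k$-domain. A {\it place at infinity} of $B$ is a valuation ring of its fraction field that contains $k$ but not $B$. There is at least one, and each is discrete. The case $A=k[t]$ of the next theorem is \cite[Theorem 4.1]{EZ}.

\begin{theo}\label{T2.1}
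For a finitely generated $k$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[$i)$] A $k$-subspace $V$ of $A$ is a Mathieu subspace if and only if $\rad(V)=\rad(I_V)$.
\item[$ii)$] The radical of every Mathieu subspace of $A$ is an ideal.
\item[$iii)$] $\dim A\le1$, and every one-dimensional quotient domain of $A$ has exactly one place at infinity.
\end{enumerate}
\end{theo}

\pf Clearly $i)$ implies $ii)$.

$iii)\Rightarrow i)$. We adapt the argument given for $k[t]$ in \cite[section 4]{E}. Let $V$ be a Mathieu subspace and $a\in\rad(V)$. For each $b\in A$ there is an $N_b$ with $a^{N_b}k[a]b\subseteq V$. We must find a single $N$ with $a^NA\subseteq V$.

Let $T$ be the set of elements killed by $\chi(a)$ for some nonzero $\chi\in k[X]$. This is a finitely generated ideal, so one polynomial $\chi=X^j\chi_1$ with $\chi_1(0)\ne0$ kills all of it. For $b\in T$ and $m\ge j$ we have $a^jk[a]b=a^mk[a]b$. Hence $a^jT\subseteq V$.

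For nonzero $\chi$, the element $\chi(a)$ is a non-zero-divisor of $A/T$. So $a$ is transcendental modulo every prime $\mathfrak p$ minimal over $T$. Then $A/\mathfrak p$ is one-dimensional, and $a$ has a pole, necessarily at the unique place at infinity. Thus every valuation ring containing $k[a]$ contains $A/\mathfrak p$, that is, $A/\mathfrak p$ is integral over $k[a]$. Since this holds for all such $\mathfrak p$, the algebra $A/T$ is integral, hence finite, over $k[a]$. Write $A=T+\sum_i k[a]b_i$ with finitely many $b_i$. Any $N\ge\max_i(j,N_{b_i})$ works.

$ii)\Rightarrow iii)$. Suppose $iii)$ fails. Then $A$ has a one-dimensional quotient domain $B$ with two places at infinity $v\ne v'$. Indeed, if $\dim A\ge2$, take a Noether normalization $k[x_1,\dots,x_n]\subseteq A$ and a prime lying over $(x_1x_2-1,x_3,\dots,x_n)$.

Put $V=\{b\in B\mid v(b)>0\}$. Then $\rad(V)=V$, and $V$ is a Mathieu subspace. By the Riemann--Roch theorem some nonzero function $b_0$ vanishes at $v$ and has its only pole at $v'$. It is integral over $B$. If $e\ne0$ lies in the conductor of the integral closure of $B$, then $eb_0^m\in V$ for $m\gg0$. So $V\ne0$. As $v$ takes a negative value on $B$, the space $V$ is not an ideal. Its preimage in $A$ contradicts $ii)$.
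\epfv

\section{\bf Radicals of Images of Ordinary Differential Operators}\label{S3}

In this section $k$ is a field of characteristic zero, and
\[
D=\sum_{i=0}^n p_i(t)\p_t^i,\qquad p_i\in k[t],\quad p_n\ne0 .
\]
We put $\im D=D(k[t])$. For $x$ in the algebraic closure of $k$, let $\nu_x=\max_i(i-\ord_xp_i)$. Then
\[
D(t-x)^\lambda=b_x(\lambda)(t-x)^{\lambda-\nu_x}+\mbox{higher order terms},
\]
where the {\it indicial polynomial} $b_x$ is nonzero.

\begin{defi}
The point $x$ is {\it resonant} for $D$ if $\nu_x<0$, or if $b_x(\lambda)=0$ for some integer $\lambda\ge\nu_x$.
\end{defi}

If $p_n(x)\ne0$, then $\nu_x=n$ and the roots of $b_x$ are $0,\dots,n-1$. So only zeros of $p_n$ can be resonant. For $D=q\p_t+r$ with $q\ne0$, the definition says that $x$ is resonant if and only if
\begin{equation}\label{res1}
q(x)=0\quad\mbox{and}\quad \lambda q'(x)+r(x)=0\ \mbox{ for some }\lambda\in\N.
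\end{equation}
At a non-resonant point $x$ we have, for every polynomial $u$,
\begin{equation}\label{ord}
\ord_x(Du)=\ord_xu-\nu_x\qquad\mbox{whenever }\ord_xu\ge\nu_x .
\end{equation}

\begin{theo}\label{T3.1}
Let $V$ be a $k$-subspace of $k[t]$ containing $\im D$. Let $f,g\in k[t]$, where $f$ is non-constant and no zero of $f$ is resonant for $D$. If $f^mg\in V$ for all large $m$, then $f^mg\in V$ for all $m\ge0$.
\end{theo}

Taking $g=1$ gives the following.

\begin{corol}\label{C3.2}
Assume $\im D\subseteq V$ and $1\notin V$. Then every nonzero element of $\rad(V)$ vanishes at a resonant point of $D$. In particular, if $D$ has no resonant points, then $\rad(V)=\{0\}$ and $V$ is a Mathieu subspace of $k[t]$.
\end{corol}

The hypothesis on the zeros of $f$ cannot be omitted: the image of $t\p_t-t$ is $t\,k[t]$.

The proof treats the exponent $m$ as an indeterminate. This device goes back to Bernstein \cite{B}; see \cite{LS} for the difference equations it produces. After extending scalars we may assume that $k$ is algebraically closed. Put
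\[
d=\deg f,\qquad \epsilon=\prod_{f(x)=0}(t-x)^{\nu_x}.
\]
By Eq.\,(\ref{ord}), $D$ maps $f^m\epsilon\, k[t]$ into $f^mk[t]$. So we can define
\[
Q_m=f^mk[t]\big/D(f^m\epsilon\, k[t])\qquad(m\in\N).
\]
Inclusions induce maps $\iota_m:Q_{m+1}\to Q_m$ and $\pi_m:Q_m\to k[t]/V$, with $\pi_m\iota_m=\pi_{m+1}$.

\begin{lemma}\label{L3.3}
Each $\iota_m$ is an isomorphism.
\end{lemma}

\pf By Eq.\,(\ref{ord}), the map
\[
f^m\epsilon\,k[t]/f^{m+1}\epsilon\,k[t]\longrightarrow f^mk[t]/f^{m+1}k[t]
\]
induced by $D$ is injective. Both spaces have dimension $d$, so it is also surjective. These two properties give, respectively, the injectivity and the surjectivity of $\iota_m$.
\epfv

Let $\cR\subset k(s)$ be the ring of rational functions with no pole in $\N$. It is a localization of $k[s]$, hence a principal ideal domain. For $h\in k[t]$ set
\[
T(h)=\sum_i p_i\,(\p_t+sf'/f)^i(\epsilon h).
\]
This is a polynomial in $s$ whose value at $s=m\in\N$ is $f^{-m}D(f^m\epsilon h)\in k[t]$. By interpolation, $T(h)\in k[s,t]$. Extend $T$ to an $\cR$-linear endomorphism of $\cR[t]$, and let $E$ be its cokernel.

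If $\xi\in E$ is the class of $G(s,t)$, let $\xi(m)\in Q_m$ be the class of $f^mG(m,t)$. The map $\xi\mapsto\xi(m)$ identifies $E/(s-m)E$ with $Q_m$.

\begin{lemma}\label{L3.4}
$E$ is a finitely generated $\cR$-module.
\end{lemma}

\pf Let $\delta=\max_i(\deg p_i-i)$. There is a nonzero polynomial $b_\infty$ with $Dt^\lambda=b_\infty(\lambda)t^{\lambda+\delta}+$ lower terms. With $e=\deg\epsilon$ we get
\[
T(t^j)=b_\infty(ds+e+j)\,t^{j+e+\delta}+\mbox{lower terms in }t.
\]
Once $j$ exceeds all integer roots of $b_\infty$, the leading coefficient is a unit of $\cR$. So finitely many powers of $t$ generate $E$.
\epfv

\noindent\underline{\it Proof of Theorem \ref{T3.1}\,}:
Consider the $\cR$-submodule
\[
Z=\{\xi\in E\mid \pi_m(\xi(m))=0\mbox{ for }m\gg0\},
\]
and put $Z_m=\{\xi(m)\mid\xi\in Z\}\subseteq Q_m$. A nonzero element of $\cR$ vanishes at only finitely many integers, so $E/Z$ is torsion-free. By Lemma \ref{L3.4} it is free, of rank $\varrho$ say. Therefore $\dim Q_m/Z_m=\varrho$ for every $m$. By Lemmas \ref{L3.3} and \ref{L3.4}, $\dim Z_m$ is finite and independent of $m$.

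Let $\xi\in Z$ be the class of $G(s,t)$, and let $\xi'$ be the class of $f\,G(s+1,t)\in\cR[t]$. Then $\xi'(m)=\iota_m(\xi(m+1))$ for all $m$. This shows first that $\xi'\in Z$, and then that $\iota_m(Z_{m+1})\subseteq Z_m$. Since $\iota_m$ is injective and the dimensions agree, $\iota_m(Z_{m+1})=Z_m$. Hence the subspace $\pi_m(Z_m)$ of $k[t]/V$ does not depend on $m$.

Because $Z$ is finitely generated, $\pi_m(Z_m)=0$ for large $m$. So $\pi_m(Z_m)=0$ for all $m\ge 0$. The class of $g$ lies in $Z$ by hypothesis, and the theorem follows.
\epfv

\section{\bf The Integral and Image Conjectures for Orthogonal Polynomials}\label{S4}

For $\Lambda=\p_t+R$ with $R\in\C(t)$, put $\im'\Lambda=\C[t]\cap\Lambda(\C[t])$. The operators attached to the Hermite, Laguerre and Jacobi polynomials are
\begin{equation}\label{three}
\p_t-2t,\qquad \p_t+\frac{\al}{t}-1,\qquad \p_t+\frac{\al}{t-1}+\frac{\beta}{t+1},
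\end{equation}
with $\al,\beta>-1$. Zhao \cite{Z2} conjectured that $\im'\Lambda$ is a Mathieu subspace for each of them. The {\it Strong Image Conjecture} \cite[Conjecture 5.5]{EZ} asks for $\rad(\im'\Lambda)=\{0\}$ whenever $1\notin\im'\Lambda$.

\begin{theo}\label{T4.1}
Suppose that no simple pole of $R$ has a negative integer as its residue. If $1\notin\im'\Lambda$, then $\rad(\im'\Lambda)=\{0\}$. In particular, both conjectures hold for all the operators in Eq.\,$(\ref{three})$.
\end{theo}

\pf Write $R=p/q$ in lowest terms. For $h\in\C[t]$, the function $\Lambda h$ is a polynomial exactly when $q$ divides $h$. Hence
\begin{equation}\label{clear}
\im'\Lambda=\im\,(q\p_t+q'+p).
\end{equation}
By Eq.\,(\ref{res1}), a zero $x$ of $q$ is resonant for this operator if and only if $(\lambda+1)q'(x)+p(x)=0$ for some $\lambda\in\N$. Since $p(x)\ne0$, this means that $x$ is a simple pole of $R$ with residue $-\lambda-1$. Now apply Corollary \ref{C3.2}.

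For the operators in Eq.\,(\ref{three}), the remaining case $1\in\im'\Lambda$ gives $\im'\Lambda=\C[t]$ by \cite[Proposition 5.3]{EZ}.
\epfv

For the Jacobi operator we can treat all complex parameters. We need an elementary lemma, which also follows from the description in \cite{EN} of Mathieu subspaces containing a nonzero ideal.

\begin{lemma}\label{L4.2}
Let $X\subset\C$ be finite, and let $w$ be meromorphic near $X$ with a pole at each point of $X$. Then
\[
V=\{g\in\C[t]\mid \Res_x(gw)=0\mbox{ for all }x\in X\}
\]
is a Mathieu subspace if and only if $\Res_xw\ne0$ for all $x\in X$.
\end{lemma}

\pf Every polynomial vanishing on $X$ lies in $\rad(I_V)$. If $f(x)\ne0$, then $f(x)^{-m}\Res_x(f^mw)$ is a polynomial in $m$ with value $\Res_xw$ at $m=0$. So if no residue of $w$ vanishes, then $\rad(V)=\rad(I_V)$.

Suppose $\Res_xw=0$ at a pole $x\in X$ of order $j$. Choose $f$ congruent, to high order, to $1$ at $x$ and to $0$ at the other points of $X$. Then $f^m\in V$ and $(t-x)^{j-1}f^m\notin V$ for all $m\ge1$.
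\epfv

\begin{theo}\label{T4.3}
Let $\al,\beta\in\C$ and $\Lambda=\p_t+\al(t-1)^{-1}+\beta(t+1)^{-1}$. Then $V=\im'\Lambda$ is a Mathieu subspace if and only if $\al+\beta+2\notin-\N$ or both $\al$ and $\beta$ are negative integers.
\end{theo}

\pf Put $\gamma=\al+\beta+2$ and $w=(t-1)^\al(t+1)^\beta$.

Suppose first that $\al\beta=0$, by symmetry $\al=0$. If $\beta=0$, then $V=\C[t]$. Otherwise, by Eq.\,(\ref{clear}), $V$ is spanned by the polynomials $(j+\beta+1)(t+1)^j$, $j\in\N$. This is an ideal unless $\beta$ is an integer $\le-2$, in which case $1\in V\ne\C[t]$. This agrees with the statement.

Now let $\al\beta\ne0$. Then $V=\im D$, where $Dh=((t^2-1)wh)'/w$, and $Dt^j=(j+\gamma)t^{j+1}+$ lower terms.

If $\gamma\notin-\N$, then $\C[t]=V\oplus\C$. When neither parameter is a negative integer, Theorem \ref{T4.1} applies. When, say, $\al$ is one, the nonzero functional $g\mapsto\Res_1(gw)$ kills $V$, so its kernel is $V$. It does not kill $1$, and Lemma \ref{L4.2} applies.

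If both parameters are negative integers, then $V$ consists of the $g$ for which $gw$ has a rational primitive, that is, no residues at $\pm1$. We have $\Res_1w=2^{\al+\beta+1}\binom{\beta}{-\al-1}\ne0$, and likewise at $-1$. Again Lemma \ref{L4.2} applies.

In the remaining case $\gamma=-j$ with $j\in\N$, and $1/((t^2-1)w)$ is not a polynomial. So $D$ is injective. It preserves the space of polynomials of degree $\le j$, whence $1\in V$. But $V$ has no element of degree $j+1$, so $V$ is not a Mathieu subspace.
\epfv

We turn to the {\it Integral Conjecture} \cite[Conjecture 5.1]{EZ}. Let $\sigma$ be a positive measure with finite moments on an open set $B\subseteq\R$. The conjecture asserts that
\[
V_B(\sigma)=\Big\{f\in\C[t]\ \Big|\ \int_Bf\,d\sigma=0\Big\}
\]
is a Mathieu subspace. It holds, in the strong form, for a large class of weights.

\begin{corol}\label{C4.4}
Let $w=e^{-P(t)}\prod_i|t-a_i|^{\al_i}$, with $P\in\R[t]$, finitely many distinct $a_i\in\R$, and $\al_i>-1$. Let $B\ne\emptyset$ be a finite union of open intervals with end points among the $a_i$ and $\pm\infty$. If $d\sigma=w\,dt$ has finite moments on $B$, then $\rad(V_B(\sigma))=\{0\}$.
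\end{corol}

\pf Put $q=\prod_i(t-a_i)$ and $Dh=(qwh)'/w$. Then $D=q\p_t+r$ for a polynomial $r$ with $r(a_i)=(\al_i+1)q'(a_i)$. So $D$ has no resonant points. Since $qwh$ tends to $0$ at all end points, $\im D\subseteq V_B(\sigma)$. As $1\notin V_B(\sigma)$, Corollary \ref{C3.2} applies.
\epfv

Positivity alone, however, is not enough.

\begin{theo}\label{T4.5}
The Integral Conjecture is false in dimension one. For $B=\R$, $d\sigma=dt/(2\cosh(\pi t/2))$ and $f=(1+it)^2$, we have
\[
\int_\R f^m\,d\sigma=0\quad\mbox{and}\quad\int_\R(1+it)f^m\,d\sigma\ne0\qquad\mbox{for all }m\ge1.
\]
The conjecture also fails for a measure on $B=(-1,1)$.
\end{theo}

\pf We use the classical formula $\int_\R e^{ist}d\sigma=1/\cosh s$. For small $s$ it gives
\[
\sum_{j\ge0}\frac{s^j}{j!}\int_\R(1+it)^j\,d\sigma=\frac{e^s}{\cosh s}=1+\tanh s .
\]
The Taylor coefficients of $\tanh s$ vanish in even degrees and are nonzero in odd degrees. This proves the first assertion.

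For the second, let $f=(1-t^2)(1+it)-\frac12$. Then $f(\pm1)=-\frac12$, and $\arg(f+\frac12)=\arctan t$ on $(-1,1)$. So $f$ maps $[-1,1]$ onto a Jordan curve and is injective on $(-1,1)$. The curve surrounds $0$, because $f(0)=\frac12$. Its harmonic measure at $0$ has no atoms; let $\sigma$ be the pullback to $(-1,1)$. By the mean value property, $\int f^md\sigma=0$ for all $m\ge1$. On the other hand, $V_B(\sigma)$ contains no nonzero ideal, since $\int g\bar g\,d\sigma>0$ for $g\ne0$. By Theorem \ref{T2.1} it is not a Mathieu subspace.
\epfv

\section{\bf First Order Operators with an Irregular Singularity at Infinity}\label{S5}

In this section $\Lambda=\p_t+R$, where $R\in\C(t)$ does not vanish at infinity. Thus
\[
R=-P'+O(1/t),\qquad P\in\C[t],\quad n:=\deg P\ge1 .
\]
We call $\Lambda$ {\it exceptional} if there is a nonzero $Q\in\C[t]$ with
\[
R=-P'-Q'/Q\qquad\mbox{and}\qquad P'Q\in\C[P].
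\]
Resonant points are allowed in the next theorem.

\begin{theo}\label{T5.1}
$i)$ $\rad(\im'\Lambda)=\{0\}$ if and only if $\Lambda$ is not exceptional.

$ii)$ If $\Lambda$ is exceptional, then $\im'\Lambda$ is a Mathieu subspace if and only if $n=1$ and $e^{-P}/Q$ has a nonzero residue at every zero of $Q$.
\end{theo}

The operator $\p_t+\al t^{-1}-t^d$ is exceptional exactly when $-\al\in\N$ and $d+1$ divides $d-\al$. So we obtain \cite[Theorem 6.2]{EZ} without the assumption $\al\in\Q$.

\begin{corol}
Let $d\in\N$ and $\al\in\C$. The radical of $\im'(\p_t+\al t^{-1}-t^d)$ is $\{0\}$ if and only if $\al\notin-(1+(d+1)\N)$ and $(d,\al)\ne(0,0)$.
\end{corol}

The proof of Theorem \ref{T5.1} rests on a variant of Watson's uniqueness theorem for asymptotic series (cf.\ \cite[section 8.11]{H}). We use the following standard consequence of the Phragm\'en--Lindel\"of principle. Let $\kappa,c>0$. A function which is holomorphic and $O(\exp(-c|z|^\kappa))$ for large $|z|$, in a sector of opening greater than $\pi/\kappa$, is zero. Sectors are taken on the Riemann surface of the logarithm.

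\begin{lemma}\label{L5.3}
Let $d,n\ge1$ and $\rho>\rho_0>0$. Let $\phi$ be holomorphic for $|y|>\rho_0$, $|\arg y|<\pi/2n$. Assume that on each smaller closed sector $\phi(y)=O(\exp(-c|y|^n))$ at infinity, for some $c>0$. If $\int_\rho^\infty y^{dm}\phi(y)\,dy=O(K^m)$ for some $K$ as $m\to\infty$, then $\phi=0$.
\end{lemma}

\pf Put $u=y^d$, $\psi(u)du=\phi(y)dy$, $r=\rho^d$ and $\kappa=n/d$. Let $\mu_m=\int_r^\infty u^m\psi\,du$. By hypothesis $S(z)=\sum_m\mu_mz^{-m-1}$ converges near infinity. Fix $0<\theta<\pi/2\kappa$ with $\pi+2\theta>\pi/\kappa$.

For $|\tau|\le\theta$, let $\Gamma_\tau$ run along $|u|=r$ from argument $0$ to argument $\tau$, and then radially to infinity. By Cauchy's theorem, $\int_{\Gamma_\tau}u^m\psi\,du=\mu_m$, and the functions
\[
\int_{\Gamma_\tau}\frac{\psi(u)}{z-u}\,du\qquad(|z|>2r,\ \ \tau<\arg z<\tau+2\pi)
\]
glue to one holomorphic function $G$.

If $\pi/2-\theta\le\arg z\le3\pi/2+\theta$, we can choose $\tau$ so that $|z-u|\ge|z|/2$ on $\Gamma_\tau$. Then for all $M\ge1$,
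\[
\Big|G(z)-\sum_{m<M}\frac{\mu_m}{z^{m+1}}\Big|\le\frac{2}{|z|^{M+1}}\int_{\Gamma_\tau}|u|^M|\psi|\,|du|\le\frac{C^{M+1}M^{M/\kappa}}{|z|^{M+1}},
\]
with $C$ independent of $z$ and $M$. After enlarging $C$, the last bound also holds for $|G(z)-S(z)|$ when $|z|$ is large. Taking $M=\lfloor(|z|/eC)^\kappa\rfloor$ shows that $G-S=O(\exp(-c'|z|^\kappa))$ for some $c'>0$. The sector has opening greater than $\pi/\kappa$, so $G=S$.

Thus the Cauchy integral $\int_r^\infty\psi(u)(z-u)^{-1}du$ has no jump across the real axis near infinity. This jump is $\pm2\pi i\psi$, so $\psi=0$.
\epfv

\begin{propo}\label{P5.4}
If $f\in\rad(\im'\Lambda)$ is non-constant, then $\Lambda$ is exceptional and some positive power of $f$ lies in $\C[P]$.
\end{propo}

\pf Replacing $f$ by a power, we may assume that $n$ divides $d=\deg f$ and that $f^m=\Lambda h_m$ with $h_m\in\C[t]$ for all $m\ge1$. Let $w=\exp\int R\,dt$, so that $(h_mw)'=f^mw$.

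After scaling $f$, there is a coordinate $y$ near $t=\infty$ with $f=y^d$ and $P=y^n(1+O(1/y))$. For large $\rho_0$, write $w\,dt=\omega(y)dy$ on the Riemann surface of $\log y$ over $|y|>\rho_0$. Then
\[
\omega(y)=y^\lambda\exp\big(-y^n+O(|y|^{n-1})\big)
\]
for some $\lambda\in\C$. Fix $\rho>\rho_0$, and let $\zeta=e^{2\pi i/n}$ act on this surface by rotation. The function $h_mw$ tends to $0$ along the rays $\arg y=0$ and $\arg y=2\pi/n$. Since $\zeta^d=1$, we get
\begin{align}
\int_\rho^\infty y^{dm}\omega(y)\,dy&=-(h_mw)|_{y=\rho},\label{ray1}\\
\int_\rho^\infty y^{dm}\zeta\,\omega(\zeta y)\,dy&=-(h_mw)|_{y=\zeta\rho}.\label{ray2}
\end{align}

First we determine the poles of $R$. Let $t_0$ be the point $y=\rho$. Suppose that $x$ is a pole of $R$ other than a simple pole with negative integer residue. If the residue is not an integer, a loop $\gamma$ from $t_0$ around $x$ multiplies $w$ by some $\mu\ne1$, and
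\[
(\mu-1)(h_mw)(t_0)=\int_\gamma f^mw\,dt.
\]
Otherwise $w$ has a zero or an essential singularity at $x$, and tends to $0$ along some segment ending at $x$. Then $(h_mw)(t_0)=\int_x^{t_0}f^mw\,dt$ along a fixed path of finite length on which $w$ is bounded. In both cases $(h_mw)(t_0)=O(K^m)$ for some $K$. By Eq.\,(\ref{ray1}) and Lemma \ref{L5.3} we get $\omega=0$, which is absurd. Therefore $R=-P'-Q'/Q$ for a polynomial $Q$, and we may take $w=e^{-P}/Q$.

Next, the difference of the right hand sides of Eqs.\,(\ref{ray1}) and (\ref{ray2}) is an integral of $y^{dm}\omega$ over an arc of $|y|=\rho$. So it is $O(\rho^{dm})$, and Lemma \ref{L5.3} gives $\omega(y)=\zeta\,\omega(\zeta y)$. In other words, $w\,dt$ is invariant under the map $\varphi:y\mapsto\zeta y$.

Since $f\circ\varphi=f$, the map $\varphi$ is an algebraic function of $t$. The invariance says that
\[
\exp(P\circ\varphi-P)=\varphi'\,Q/(Q\circ\varphi).
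\]
The exponential of a non-constant algebraic function is not algebraic, as it has an essential singularity. So $P\circ\varphi-P$ is constant, and the constant is $0$ because $\varphi^n$ is the identity. It follows that $P'Q=e^{-P}dP/(w\,dt)$ is invariant under $\varphi$.

Near infinity the orbits of $\varphi$ have $n$ points, so they are the fibres of $P$. Write an invariant polynomial as $\sum_{i<n}t^iG_i(P)$. It is constant on these fibres, which forces $G_i=0$ for $i\ge1$. Hence $P'Q$ and $f$ lie in $\C[P]$.
\epfv

\noindent\underline{\it Proof of Theorem \ref{T5.1}\,}:
Put $V=\im'\Lambda$.

$i)$ Suppose $\rad(V)\ne\{0\}$. If it contains a non-constant polynomial, Proposition \ref{P5.4} applies. Otherwise $\Lambda h=1$ for some polynomial $h$. Comparing degrees shows that $n=1$ and that $h$ is constant. So $R$ is constant, and $\Lambda$ is exceptional with $Q=1$.

Conversely, let $\Lambda$ be exceptional and $P'Q=\chi(P)$. For $m\ge1$ choose a polynomial $H$ with $H'-H=\chi^{m-1}$. Then $\Lambda(H(P)Q)=\chi(P)^m$. So $\chi(P)$ is a nonzero element of $\rad(V)$.

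$ii)$ Let $n\ge2$ and suppose that $V$ is a Mathieu subspace. By $i)$ and Theorem \ref{T2.1} there is a nonzero $G\in I_V$. For every $x\in\C$ we have $(t-x)G\in\rad(V)$. By Proposition \ref{P5.4}, the zero set of $(t-x)G$ is a union of fibres of $P$. This is false for generic $x$.

Let $n=1$ and $w=e^{-P}/Q$. For $g\in\C[t]$, partial fractions give
\[
g/Q=H'-P'H+\sum_{Q(x)=0}c_x(t-x)^{-1}
\]
with $H$ rational and $HQ\in\C[t]$. Here $\Res_x(gw)=c_xe^{-P(x)}$, and if all $c_x$ vanish then $g=\Lambda(HQ)$. Conversely, if $g=\Lambda h$, then $gw=(hw)'$ has no residues. So $V$ is the space of Lemma \ref{L4.2}, with $X$ the zero set of $Q$.
\epfv

\begin{rmk}
Theorems \ref{T4.1}, \ref{T4.3} and \ref{T5.1} do not classify the operators for which $R(\infty)=0$ and $R$ has a simple pole with negative integer residue, apart from the Jacobi operators. For the others we have only the restriction given by Corollary \ref{C3.2}.
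\end{rmk}

\section{\bf The One-Dimensional Image Conjecture over an Arbitrary $\Q$-Algebra}\label{S6}

Let $A$ be a $\Q$-algebra, $c\in A$, $a\in A[t]$ and $D=c\p_t-a$. For a homomorphism from $A$ to a valuation ring $\cO$, possibly a field, let $D_\cO$ be the induced operator on $\cO[t]$. The following theorem proves \cite[Conjecture 6.1]{EZ}. The ring $A$ need not be Noetherian or reduced.

\begin{theo}\label{T6.1}
$\im D$ is a Mathieu subspace of $A[t]$. More precisely, for $f\in A[t]$ the following are equivalent.
\begin{enumerate}
\item[$i)$] $f\in\rad(\im D)$.
\item[$ii)$] For every homomorphism from $A$ to a valuation ring $\cO$, the image of $f$ lies in $\rad(\im D_\cO)$.
\item[$iii)$] For every $e\in\N$ there is an $N$ such that $f^mg\in\im D$ whenever $m\ge N$ and $\deg g\le e$.
\end{enumerate}
\end{theo}

The implications $iii)\Rightarrow i)\Rightarrow ii)$ are clear. For $ii)\Rightarrow iii)$ we start with two facts over fields. Let $\cL$ be the linear functional with $\cL(t^j)=j!$. The second fact is \cite[Theorem 4.9]{EWZ}, and its use in residue fields follows \cite[section 7]{EZ}.

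\begin{lemma}\label{L6.2}
Let $K$ be a field of characteristic zero.

$i)$ If $c\in K^*$ and $a\in K[t]$ is non-constant, then $\rad(\im(c\p_t-a))=\{0\}$.

$ii)$ If $p\in K[t]$ and $\cL(p^m)=0$ for $m\gg0$, then $p=0$.
\end{lemma}

\pf The operator $c\p_t-a$ has no resonant points, and it raises degrees, so $1$ is not in its image. The kernel of $\cL$ does not contain $1$, and it contains the image of $t\p_t+1-t$, which has no resonant points. Apply Corollary \ref{C3.2} in both cases.
\epfv

\begin{propo}\label{P6.3}
Theorem \ref{T6.1} holds when $a\in A$.
\end{propo}

\pf Let $B=A[y]/(ay-c)$, and let $A'$ be the image of $A$ in $B$. For $F=\sum F_jt^j\in A[t]$, put $\ell(F)=\sum j!\,F_jy^j\in B$. We first note that
\begin{equation}\label{crit}
y\,\ell(F)\in A'\quad\Longrightarrow\quad F\in\im D .
\end{equation}
Indeed, suppose $\sum j!\,F_jy^{j+1}=b+(ay-c)\sum H_jy^j$ in $A[y]$, with $b,H_j\in A$. Then $j!\,F_j=aH_j-cH_{j+1}$ for all $j$, so $F=D(-\sum H_jt^j/j!)$. We also have $\ell(Dt^j)=0$ for $j\ge1$, and therefore $\ell(Dh)=-a\,h(0)$.

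Let $f=\sum f_it^i$ satisfy $ii)$. Put $\phi_i=f_iy^i\in B$ and $p=\sum\phi_it^i$.

\medskip
\noindent{\it Claim. Let $B\to K$ be a homomorphism to a field, and let $\cO$ be a valuation ring of $K$ containing the image of $A$. Then the image of each $\phi_i$ lies in the ideal $\rad(a\cO)$ of $\cO$.}
\medskip

We use the same letters for images in $K$. If $a=0$, then $c=ay=0$ and $D_\cO=0$. So $f=0$ in $\cO[t]$, and the claim holds. In any case we may assume $p\ne0$. By $ii)$ and the formula for $\ell(Dh)$, we have $\cL(p^m)=\ell(f^m)\in a\cO$ for $m\gg0$. Let $\lambda$ be a coefficient of $p$ of least valuation. Apply Lemma \ref{L6.2} $ii)$ to $p/\lambda$ over the residue field of $\cO$. It shows that $\cL((p/\lambda)^m)$ is a unit for infinitely many $m$. Hence $\lambda^m\in a\cO$ for some $m\ge1$, which proves the claim.

By the claim and \cite[Corollary 5.22]{AM}, each $\phi_i$ is integral over $A'$ modulo every prime of $B$. So the multiplicative set $\{\chi(\phi_i)\mid\chi\in A'[X]\mbox{ monic}\}$ meets every prime of $B$, and hence contains $0$. Thus the algebra $C$ generated over $A'$ by the $\phi_i$ is a finite $A'$-module. Since $a^jy^j=c^j$, every element of $B$ is carried into $A'$ by a power of $a$. Therefore $a^rC\subseteq A'$ for some $r$.

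Next, the $\phi_i$ lie in every prime $\mathfrak q$ of $C$ containing $a$. To see this, take a minimal prime $\mathfrak q_0\subseteq\mathfrak q$ of $C$. As $C\subseteq B$, it is the contraction of a prime $\mathfrak p$ of $B$. Now apply the claim to a valuation ring of the fraction field of $B/\mathfrak p$ that dominates $(C/\mathfrak q_0)_{\mathfrak q}$.

Let $\mathfrak b$ be the ideal of $C$ generated by the $\phi_i$. We have just shown that $\mathfrak b\subseteq\rad(aC)$. So, given $e$, there is an $N$ with $\mathfrak b^N\subseteq a^{r+e+1}C$. For $m\ge N$ and $j\le e$ we get
\[
y\,\ell(t^jf^m)=y^{j+1}\cL(t^jp^m)\in y^{j+1}a^{r+e+1}C\subseteq a^rC\subseteq A'.
\]
By Eq.\,(\ref{crit}), $t^jf^m\in\im D$. Since $\im D$ is an $A$-module, $iii)$ follows.
\epfv

\noindent\underline{\it Proof of Theorem \ref{T6.1}\,}:
Let $f$ satisfy $ii)$. Write $a=a_0+a_+$ with $a_0\in A$ and $a_+\in tA[t]$. Let $J$ and $\mathfrak f$ be the ideals of $A$ generated by the coefficients of $a_+$ and of $f$, respectively.

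Apply $ii)$ and Lemma \ref{L6.2} $i)$ to the residue fields of $A$. We see that a prime containing neither $c$ nor $J$ contains $\mathfrak f$. So the finitely generated ideal $cJ\mathfrak f$ is nilpotent, say
\begin{equation}\label{nil}
c^nJ^n\mathfrak f^n=0,\qquad n\ge1.
\end{equation}

Next let $\mathfrak P$ be a prime of $A[t]$ containing $c$ and $a$, with residue field $K$. By $ii)$, a power of $f$ lies in $aK[t]$. Evaluating at the image of $t$ in $K$ gives $f\in\mathfrak P$. Hence
\begin{equation}\label{null}
f^M=au+cv\qquad\mbox{for some }M\ge1\mbox{ and }u,v\in A[t].
\end{equation}

\medskip
\noindent{\it Step 1: gaining powers of $c$.} For any $G\in A[t]$ we have $aG\equiv cG'$ modulo $\im D$. So for $m>M$, Eq.\,(\ref{null}) gives
\[
f^mg\equiv c\,(uf^{m-M}g)'+c\,vf^{m-M}g=c\,f^{m-M-1}g_1,
\]
where $g_1=(m-M)uf'g+f\,(ug)'+fvg$. The degree of $g_1$ is bounded in terms of $\deg g$, independently of $m$. Since $\im D$ is an $A$-module, we can repeat this $3n$ times. Put $m'=m-3n(M+1)-n$. For $m'\ge0$ and $\deg g\le e$ we obtain
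\begin{equation}\label{gain}
f^mg\equiv (c^nf^n)\cdot c^{2n}f^{m'}g_2\pmod{\im D},
\end{equation}
with $\deg g_2$ bounded independently of $m$ and $g$.

\medskip
\noindent{\it Step 2: removing $a_+$.} We work over $\bar A=A/J^n$. Put $D_0=c\p_t-a_0$ and $\Phi=\int_0^ta_+\,dt$, and define
\[
E_\pm=\sum_{j=0}^{n-1}c^{\,n-j}\,\frac{(\pm\Phi)^j}{j!}\in\bar A[t].
\]
These are truncations of $c^n\exp(\pm\Phi/c)$. Since the coefficients of $a_+$ and $\Phi$ lie in $J$, we have $E_+E_-=c^{2n}$ and $cE_+'=a_+E_+$ in $\bar A[t]$. The second identity gives
\[
D(E_+h)=E_+D_0h\qquad(h\in\bar A[t]).
\]

Every homomorphism from $\bar A$ to a valuation ring kills $J$. So $f$ satisfies $ii)$ for $D_0$ over $\bar A$, and hence also $iii)$, by Proposition \ref{P6.3}. Therefore, for $G$ of bounded degree and $m'$ large, uniformly in $G$, we can write $E_-f^{m'}G=D_0h$. Multiplying by $E_+$ gives $c^{2n}f^{m'}G=D(E_+h)$ in $\bar A[t]$. Thus, in $A[t]$,
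\begin{equation}\label{modJ}
c^{2n}f^{m'}G\in\im D+J^nA[t].
\end{equation}

\medskip
\noindent{\it Step 3: conclusion.} Write $c^nf^n=\sum_ix_it^i$. By Eq.\,(\ref{nil}), each $x_i\in A$ annihilates $J^n$. Apply Eq.\,(\ref{modJ}) with $G=t^ig_2$, multiply by $x_i$, and sum over $i$. This shows that the right hand side of Eq.\,(\ref{gain}) lies in $\im D$ for all large $m$, uniformly for $\deg g\le e$. So $iii)$ holds.
\epfv

\begin{rmk}
The theorem does not extend to two variables, as follows from an example of Long. Let $A=\C[\xi_1,\xi_2]$ and $W=\sum_{i=1}^2(\p_{z_i}-\xi_i)A[z_1,z_2]$. Then $W$ is the kernel of the linear map $\xi^\al h(z)\mapsto\p^\al h(z)$. On polynomials $F(\xi,z)$ of bidegree $(j,j)$, this map is $(j+1)!$ times the mean of $F(\bar z,z)$ over $S^3$. In \cite[section 3]{L2} Long gives $f$ and $g$ of bidegrees $(4,4)$ and $(1,1)$ such that, for all $m\ge1$, the mean of $f^m$ is zero and that of $gf^m$ is not. So $W$ is not a Mathieu subspace.
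\end{rmk}

\end{document}
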